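\documentclass[aps,prd,tightenlines,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\begin{document}
\title{Freeze-in Leptogenesis as the Origin of the Ratio of Dark Matter to Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirror models with common right-handed neutrinos give equal baryon numbers in
the two sectors, and the mirror weak scale $v'$ must then be adjusted to obtain
$\Omega_{DM}/\Omega_B\approx5.4$. We show how to remove this adjustment. If
lepton number leaks slowly from a light right-handed neutrino into both sectors,
each sector ends up with a baryon number inversely proportional to its sphaleron
decoupling temperature. The mirror asymmetry then falls as $1/v'$ while the mass
of a heavy-quark mirror baryon grows as $v'$, so that $v'$ enters the density
ratio only through logarithms. The neutrino Yukawa couplings, the primordial
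asymmetry and any late dilution cancel. We construct a softly broken mirror
model in which the lightest mirror quark is the bottom. The ratio is then
$3m_b/m_p$ times factors calculable from standard model (SM) parameters. At
leading order it decreases only from 6.4 to 4.7 as the dark matter mass increases
from 0.9 to 70 TeV, with an estimated theoretical uncertainty of 20\%.
\end{abstract}
\maketitle

\section{Introduction}

The densities of dark and ordinary matter are both known to about one percent,
and their ratio is $\Omega_{DM}/\Omega_B=5.36\pm0.07$~\cite{Planck}. If dark
matter is a thermal relic, the two densities are set by unrelated physics and
this number is an accident. Asymmetric dark matter~\cite{adm} does better, since
it relates the two number densities. An energy density also contains a mass,
however, and so half of the problem remains.

Leptogenesis~\cite{FY} in a mirror world illustrates both points. Following
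Bento and Berezhiani~\cite{BB}, An, Chen, Mohapatra and Zhang~\cite{ACMZ} coupled
the same right-handed (RH) neutrinos to the SM and to its mirror copy. Their
resonant decays give equal baryon numbers, $n_B'=n_B$, where a prime denotes a
mirror quantity. The density ratio is then the ratio of nucleon masses, and the
mirror weak scale is chosen so that the mirror nucleon weighs 5 GeV. The ratio is
roughly proportional to $k\equiv v'/v$ in that model, so it is an input.

Later work has taken several directions. The two asymmetries can be made unequal,
which frees the dark matter mass but leaves the ratio dependent on new
couplings~\cite{FRV,MO}. The dark confinement scale can be tied to that of QCD,
which explains the order of magnitude~\cite{scale}. Closest to our work, Rosa and
Silva~\cite{RS} observed that in a supersymmetric dark sector a larger baryon mass
can be offset by a smaller Affleck-Dine asymmetry. Their ratio is the power $0.1$
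of a ratio of supersymmetry breaking scales, times an undetermined coefficient of
order one. A cancellation of the mass also occurs for the eV--keV relics of
Ref.~\cite{Yin}. Sharp numbers have been obtained by choosing an integer, in
models of scalar relaxation~\cite{relax} and of baryons trapped by domain
walls~\cite{BC}.

In this paper we give a model of asymmetric dark matter in which the mass cancels
and the coefficient that remains is computed from measured SM parameters. To our
knowledge this has not been done before. The key ingredient is that the common RH
neutrino is light and stays out of equilibrium. It holds a primordial lepton
asymmetry, which it passes to both sectors at a rate proportional to the
temperature. Each sector collects baryon number until its sphalerons decouple, at
$T_s$ and $T_s'\approx kT_s$ respectively. This gives $n'_B/n_B\approx1/k$. A
mirror baryon made of three bottom quarks has a mass of about $3km_b$, and hence
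\begin{equation}\label{idea}
\frac{\Omega_{DM}}{\Omega_B}\sim\frac{3m_b}{m_p}\,.
\end{equation}
The closeness of the two densities is thereby traced to the known closeness of the
bottom and proton masses.

The separate ingredients are not new. A yield proportional to $1/T_s$ is familiar
from leptogenesis by neutrino oscillations~\cite{ARS,Hern}, and storing lepton
number in RH neutrinos is the basis of Dirac leptogenesis~\cite{Dirac}. Baryons
of three twin bottom quarks were proposed as 5 GeV dark matter in
Ref.~\cite{GLM}. Raising the light mirror fermion masses was suggested in
Ref.~\cite{BGH}, and cooling the mirror sector by late neutrino decays in
Ref.~\cite{CCFH}. Our result is the cancellation that occurs when they are
combined, and the evaluation of what is left.

\section{The framework}

We take the SM and a mirror copy, with one Higgs doublet each. All dimension-four
couplings respect the exchange symmetry, which is broken only by mass terms. The
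two sectors share three RH neutrinos. Two of them form a Dirac fermion $N$ and the
third, $N_3$, is a Majorana fermion:
\begin{equation}\label{L}
{\cal L}=-\left[(y_\alpha\overline N+z_\alpha\overline{N_3})
P_L(\ell_\alpha H+\ell'_\alpha H')
+\tfrac12M_3\overline{N_3}N_3^c+{\rm h.c.}\right]
-M\overline NN-\kappa|H|^2|H'|^2 .
\end{equation}
We write $y^2=\sum_\alpha|y_\alpha|^2$. The couplings of $N$ conserve total lepton
number. The $z_\alpha$ are of order $10^{-12}$, so $N_3$ plays no part in
leptogenesis. Its late decay multiplies the entropy by a factor $D$.

\subsection{Genesis of baryonic and dark matter}

We assume that well above $T_s'$ the sectors have a common temperature and
$B-L=B'-L'=0$. The $N$ population has momenta $p\gtrsim T$ and carries an
asymmetry. Let $f_\Delta(p)$ be the distribution of positive-helicity $N$ minus
that of negative-helicity $\overline N$, and let $Y_\Delta$ be its number density
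divided by the total entropy density $s$. We take $M\ll T_s$, where
$T_s=131.7\pm2.3$ GeV~\cite{DRT}, so that helicity flips can be neglected.

To order $y^2$ the kinetic equations are those of Ref.~\cite{Hern} with a single
RH neutrino, for which there is no CP-violating source:
\begin{align}
(\partial_t-Hp\,\partial_p)f_\Delta&=-(\Gamma+\Gamma')f_\Delta+O(y^2\mu)\,,
\label{kin1}\\
\frac{dY_{B-L}}{dt}&=-\frac1s\int\!\frac{d^3p}{(2\pi)^3}\,\Gamma f_\Delta
+O(y^2\mu)\,.\label{kin2}
\end{align}
Here $H$ is the Hubble rate, $\Gamma$ and $\Gamma'$ are the rates at which $N$ is
absorbed in the two plasmas, and $\mu$ stands for their chemical potentials. The
equation for $B'-L'$ has $\Gamma\to\Gamma'$. Define
\begin{equation}
w=\int^{t(T_s)}\!dt\,\langle\Gamma\rangle\,,\qquad
w'=\int^{t(T_s')}\!dt\,\langle\Gamma'\rangle\,,
\end{equation}
with averages taken over $f_\Delta$. We work at $w\ll1$. Then $Y_\Delta$ is
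constant up to relative corrections of order $w$. The chemical potentials are
themselves proportional to $wY_\Delta$, so the washout terms are corrections of the
same order. Baryon number follows $B-L$ until the sphalerons decouple, and today
\begin{equation}\label{YB}
Y_B=-c_s\,w\,Y_\Delta/D\,,\qquad Y_B'=-c_s'\,w'\,Y_\Delta/D\,.
\end{equation}
The conversion factor is $c_s=4(27\xi^2+77)/(333\xi^2+869)$, where $\xi$ is the
Higgs expectation value divided by $T$ at decoupling~\cite{LS}. It changes by less
than 1\% over the relevant range $1\le\xi\le1.25$, so we set $c_s'=c_s$. Thus
$n'_B/n_B=w'/w$, in which $Y_\Delta$ and $D$ have cancelled.

For $M\ll T$, dimensional analysis gives
\begin{equation}
\Gamma=y^2\,T\,\gamma(p/T,\,T/T_s)\,,
\end{equation}
where the second argument accounts for the Higgs mass and expectation value.
Suppose first that the couplings do not run and that the number of degrees of
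freedom $g_*$ is constant. Mirror symmetry then gives $T_s'=kT_s$, up to the
logarithm computed in Appendix A, and makes $\Gamma'$ the same function with
$T_s\to T_s'$. The ratio $p/T$ is constant and $H=T^2/M_0$, with
$M_0=M_{Pl}/(1.66\sqrt{g_*})$. Setting $u=T_s/T$ and $dt=-dT/(HT)$, we find
\begin{equation}\label{w}
w=\frac{y^2M_0}{T_s}\int_0^1du\,\langle\gamma\rangle\,,\qquad
w'=\frac{y^2M_0}{T'_s}\int_0^1du\,\langle\gamma\rangle\,.
\end{equation}
The two integrals are identical, whatever the function $\gamma$ and the spectrum
of $N$. Therefore
\begin{equation}\label{law}
\frac{n_B'}{n_B}=\frac{T_s}{T_s'}\,.
\end{equation}
The couplings $y_\alpha$ have cancelled as well.

Two effects correct Eq.~(\ref{law}). First, the mirror rate involves couplings at a
scale $k$ times higher. This multiplies $w'/w$ by a factor $R_\gamma$, evaluated in
Appendix A.

Second, heavy mirror particles disappear between $T_s'$ and $T_s$. The sectors stay
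in thermal contact (Sec.~II\,B), so $aT\propto g_*^{-1/3}$, where $a$ is the scale
factor and $g_*$ counts both sectors. Meanwhile $p\propto1/a$. Let
$\gamma\propto(T/p)^n$ in the populated range of momenta. Since
$H\propto g_*^{1/2}T^2$,
\begin{equation}
\Gamma\,dt\;\propto\;\frac{T\,(aT)^n}{g_*^{1/2}T^2}\,\frac{da}{a}
\;\propto\;g_*^{-(1+2n)/6}\,da\,.
\end{equation}
The integral is dominated by the last doubling of $a$, and it ends at
$a\propto g_*^{-1/3}/T_s$. Hence $w\propto g_*^{-(3+2n)/6}/T_s$. The mirror
integral has $g_*=213.5$ throughout. If $g_1$ is the value of $g_*$ just above
$T_s$, then $w'/w$ acquires the factor
\begin{equation}\label{Rg}
R_g=\left(\frac{g_1}{213.5}\right)^{(3+2n)/6}.
\end{equation}
The scattering rates are $T^2/p$ times slowly varying functions~\cite{BeBo,Hern}.
We take $n=1$ and vary it by $\pm1/2$ to estimate the error.

Let $m_{DM}$ be the dark mass per unit of mirror baryon number, and define
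$R_T=kT_s/T_s'$. Collecting the factors gives our main formula,
\begin{equation}\label{main}
\frac{\Omega_{DM}}{\Omega_B}=\frac{m_{DM}}{k\,m_p}\;R_T\,R_\gamma\,R_g\,.
\end{equation}
If $m_{DM}$ comes from the mirror Higgs mechanism, no factor on the right contains
a power of $k$.

The absolute value $Y_B=8.7\times10^{-11}$ is fitted, as is usual in leptogenesis.
For a roughly thermal spectrum $\langle\gamma\rangle\approx0.01$~\cite{Hern}, and
Eq.~(\ref{w}) gives $w\approx5\times10^{-3}(y/10^{-8})^2$. With $y=10^{-8}$ and
$D=10^3$ we need $|Y_\Delta|\approx5\times10^{-5}$.

Any source of this asymmetry will do. One example is an Affleck-Dine scalar
$\Phi$~\cite{AD} that decays to $NN$ with width $\Gamma_\Phi$, at a temperature far
above $T_s'$. Let its two real components be split in mass by $\delta$, and let it
start at rest with phase $\vartheta$. Its fractional charge is then
$\sin2\vartheta\sin\delta t$. Averaging over the time of decay gives
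$|Y_\Delta|=Y_N|\sin2\vartheta|\,\delta\,\Gamma_\Phi/(\delta^2+\Gamma_\Phi^2)$,
where $Y_N$ is the total yield of $N$ and $\overline N$. For $Y_N\sim10^{-3}$ a 5\%
asymmetry is enough.

\subsection{The complete model}

Three kinds of soft terms distinguish the charged particles of the two sectors. The
Higgs mass terms give $v'=kv$, and we consider $30\lesssim k\lesssim10^4$. As in
Ref.~\cite{ACMZ}, the smallness of $v$ is not explained.

The second kind makes the bottom the lightest mirror quark. We let the fermions
$\psi=u,c,d,s,e$ get their masses from a seesaw with vector-like weak singlets
$\Psi$~\cite{useesaw}:
\begin{equation}
{\cal L}=-Y_\psi\,\overline{f_L}H\,\Psi_R
-M_V\overline{\Psi_L}\,(\cos\theta_\psi\Psi_R+\sin\theta_\psi\psi_R)+{\rm h.c.}
\end{equation}
Here $f_L$ is a doublet of the first two generations, and $H$ is conjugated for
up-type quarks. The state that stays light has Yukawa coupling
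$Y_\psi\sin\theta_\psi$. The angles are soft parameters, and we exchange
$\sin\theta_\psi$ and $\cos\theta_\psi$ in the mirror sector. The mirror coupling is
then $Y_\psi\cos\theta_\psi\approx Y_\psi$. The heavy thresholds are equal in the
two sectors, and we put them above the reheating temperature.

We take $0.03\lesssim Y_\psi\lesssim0.1$, with $u'$ the lightest of the four quarks.
These couplings exceed $y_b$, but they shift the running of the other couplings by
only a few percent. The fermions $t,b,\tau,\mu$ have ordinary, mirror symmetric
Yukawa couplings. We place the third-generation mixing in the top Yukawa couplings,
so that $y_b'=y_b$ up to $O(|V_{cb}|^2)$ and the mirror mixings with the third
generation have their SM size. The lightest mirror quark is then $b'$, and the
lightest charged mirror lepton is $\mu'$.

The third kind is a Stueckelberg mass for the mirror hypercharge boson. We need
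$m_{\gamma'}<m_{\mu'}$, and use $m_{\gamma'}=m_{\mu'}/2\approx0.05\,k$ GeV. Mirror
electric charge remains conserved.

Thermal contact comes from the Higgs portal, for which we take $\kappa\approx0.01$.
Below the mirror Higgs mass $m_{h'}$ it generates the operator
$(\kappa m_{b'}/m_{h'}^2)|H|^2\bar b'b'$. We estimate the rate of heat exchange as
$10^{-3}(\kappa m_{b'}/m_{h'}^2)^2T^3$ times the Boltzmann suppression of $b'$. For
$k\lesssim10^3$ this exceeds $H$ down to $T\approx m_{b'}/4$. By then the heavy
mirror fermions have released most of their entropy, and the remainder changes
$R_g$ by about 3\%. For larger $k$ we use a kinetic mixing $\varepsilon$ of the two
photons. Its rate, of order $\alpha^2\varepsilon^2T$, exceeds $H$ at $T=m_{b'}$ if
\begin{equation}\label{epsmin}
\varepsilon\gtrsim3\times10^{-7}\sqrt k\,.
\end{equation}

\subsection{The mirror baryons}

All mirror quarks are far heavier than the mirror confinement scale. The stable
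baryon is therefore the Coulombic state $b'b'b'$. Its binding energy is about
$0.44\,\alpha_s^2m_{b'}$~\cite{Jia}, less than 1\% of its mass, so no hadronic matrix
element is needed. It has mirror charge $-1$, and neutrality leaves one $\mu'^+$ for
each baryon. Thus
\begin{equation}
m_{DM}=3m_{b'}+m_{\mu'}\,,\qquad m_{\mu'}\approx0.105\,k\ {\rm GeV}.
\end{equation}
We match at $\mu'=kM_Z$, where the running mass is $y_b(\mu')v'/\sqrt2$. Running
down to $\overline m$, the $\overline{\rm MS}$ mass at its own scale, and converting
to the pole mass gives
\begin{equation}\label{mb}
\overline m=\frac{y_b(\mu')v'}{\sqrt2}
\left[\frac{\alpha_s(\overline m)}{\alpha_s(\mu')}\right]^{12/23},\qquad
m_{b'}=\overline m\left[1+\frac{4\alpha_s(\overline m)}{3\pi}\right].
\end{equation}
We use one-loop running with five flavors. The number of flavors drops out at first
order in $\alpha_s\ln(\mu'/\overline m)$, so the unknown thresholds matter only at
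the percent level.

It remains to count $g_1$. The SM contributes 106.75, and the mirror gluons and
neutrinos add 21.25. The $\gamma'$ and $\mu'$ add 6.5 for $k\lesssim10^3$. The $b'$
and $\tau'$ add up to 14 for $k\lesssim10^2$, where the five seesaw fermions also
begin to contribute. The values used are given in Table~\ref{res}, together with the
resulting ratio.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$k$ & $m_{b'}$ (TeV) & $m_{DM}$ (TeV) & $m_{DM}/km_p$ & $R_T$ & $R_\gamma$ & $g_1$
& $R_g$ & $\Omega_{DM}/\Omega_B$\\
\hline
33 & 0.096 & 0.29 & 9.48 & 1.044 & 0.917 & 175 & 0.847 & 7.7\\
110 & 0.296 & 0.90 & 8.73 & 1.070 & 0.899 & 155 & 0.766 & 6.4\\
$1.1\times10^3$ & 2.58 & 7.9 & 7.64 & 1.137 & 0.868 & 136 & 0.687 & 5.2\\
$1.1\times10^4$ & 23.1 & 70 & 6.84 & 1.238 & 0.840 & 130 & 0.661 & 4.7\\
\hline
\end{tabular}
\caption{The factors in Eq.~(\ref{main}), from the inputs of Appendix A. The last
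column has an estimated uncertainty of 20\%, largely common to all rows. The
measured value is $5.36\pm0.07$.}\label{res}
\end{table}

The error budget is as follows. We assign 3\% to the mass, 8\% to $R_T$ and 10\% to
$R_\gamma$. We assign 10\% to $R_g$, which covers $n=1\pm1/2$ and the dependence of
$g_1$ on $Y_\psi$. A further 5\% covers the effects of $Y_\psi$ and $\kappa$ on the
running, the finite mass of $N$, washout, and the energy density in RH neutrinos.
The sum in quadrature is 17\%, which we round up. These are estimates of neglected
terms and not rigorous bounds.

Within this uncertainty the ratio agrees with observation for all masses from 0.9 to
70 TeV. Over that range it changes by a factor of 1.4. With equal asymmetries it
would change by a factor of 80.

The result does depend on discrete choices, which we made knowing the observed
value. If $\tau'$ were the lightest charged lepton, the ratio would be about a
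quarter larger. If the sectors never exchanged heat, it would be about 8.5 at
$k=10^3$. If $c'$ were the lightest quark, it would be about four times smaller.

\section{Neutrino masses}

The couplings of $N$ conserve lepton number and give no mass to the light neutrinos.
The contribution of $N_3$ is negligible. We obtain the observed masses from an
ordinary seesaw, with heavy singlets of mass $M_R\sim10^{10}$ GeV, above the
reheating temperature. Their mirror partners have the same Yukawa couplings and a
soft mass $M_R'$, so
\begin{equation}
m_{\nu'}=k^2\,\frac{M_R}{M_R'}\,m_\nu\,.
\end{equation}
We take $M_R'$ large enough that $m_{\nu'}\lesssim10$ eV. The diluted yield of mirror
neutrinos is at most about $0.1/D$, so they make up less than 1\% of the dark matter.
The seesaw operators are far out of equilibrium during leptogenesis, and neutrinoless
double beta decay receives only its standard contribution.

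This also removes a difficulty of Ref.~\cite{ACMZ}. Its mirror neutrinos have masses
near 150 MeV and squared mixing $10^{-6}$, which kaon decay searches have since
excluded~\cite{NA62}.

\section{The constraints}

We now check that the model has a consistent history. The estimates in this section
and the next are accurate to factors of order one, and they enter Eq.~(\ref{main})
only as inequalities. We use
\begin{equation}\label{bench}
M=15\ {\rm GeV},\quad y=10^{-8},\quad M_3=500\ {\rm GeV},\quad
M_3Y_3=5\ {\rm GeV},\quad T_d=7\ {\rm MeV},
\end{equation}
where $Y_3$ is the yield of $N_3$ from reheating and $T_d$ is its decay temperature.

\subsection{Constraints from BBN}

The $N$ mixes with active neutrinos with $U^2=y^2v^2/(2M^2)\approx10^{-14}$. Its
width is about $12\,G_F^2M^5U^2/(192\pi^3)$, so it decays in $2\times10^{-4}$ s, well
before Big Bang Nucleosynthesis (BBN).

The $N_3$ begins to dominate the energy density at $T\approx7$ GeV, far below $T_s$.
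It decays with $\Gamma_3\approx2\times10^{-23}$ GeV. This reheats the SM above the
BBN bound of about 5 MeV~\cite{Has} and gives
\begin{equation}
D\approx\frac43\,\frac{M_3Y_3}{T_d}\approx10^3 .
\end{equation}
Since $N_3$ is lighter than $W'$, it reaches the mirror sector mainly through
three-body decays, with a branching ratio below $10^{-4}$. It is too light to produce
a pair of mirror baryons.

The mirror photon couples to mirror neutrinos with strength
$0.2\,m_{\gamma'}^2/m_{Z'}^2$. Its width is at least $7\times10^{-18}k$ GeV, so it
decays early. Suppose that all of the original mirror entropy ends up in $\nu'$. Then
\begin{equation}
\Delta N_{\rm eff}=3\left(\frac{10.75}{5.25}\,\frac1{2D}\right)^{4/3}
\approx3\times10^{-4}.
\end{equation}

The longest-lived abundant mirror state is the lightest glueball. Its mass $m_0$ is
about seven times the confinement scale, and rises from roughly 20 to 200 GeV over
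our range of $k$. The Higgs portal gives it the visible width~\cite{glue}
\begin{equation}
\Gamma_0=\left[\frac{0.078\,\kappa\,v\,m_0^3}{m_{h'}^2(m_h^2-m_0^2)}\right]^2
\Gamma_h(m_0)\,,
\end{equation}
where we have summed over six heavy flavors and $\Gamma_h(m_0)$ is the width of an SM
Higgs boson of mass $m_0$. This is smallest for $k\approx2\times10^3$ and
$m_0\approx85$ GeV, where $\Gamma_0\approx7\times10^{-22}$ GeV. The glueballs
therefore decay before $N_3$. Heavier glueballs are depleted by annihilation into the
lightest one~\cite{FMS}.

A fraction $b$ of the glueballs may decay to mirror radiation, which then redshifts
until $N_3$ decays. Their energy per entropy is $\rho_G/s\sim0.013\,m_0$, so
\begin{equation}
\Delta N_{\rm eff}\approx6\,b\,(1-b)^{2/3}\,\frac{\rho_G/s}{M_3Y_3}
\left(\frac{\Gamma_3}{\Gamma_0}\right)^{2/3}\lesssim0.05
\end{equation}
for any $b$. Current data allow $\Delta N_{\rm eff}\lesssim0.1$~\cite{Neff}. All of
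these decays dilute $B$ and $B'$ equally.

\subsection{Constraints from the symmetric abundance}

Equation~(\ref{main}) requires the antiquarks to annihilate. The heavier mirror
quarks decay to $b'$ through $W'$ exchange. The slowest step is $u'\to b'$, with a
rate of at least $10^{-15}k$ GeV. This exceeds $H\approx10^{-20}k^2$ GeV at the
freeze-out of $b'$, so only $b'$ need be followed.

The tree-level cross section into gluons is
$\sigma v=7\pi\alpha_s^2/(27m_{b'}^2)$. Let $r$ be the ratio of antiquarks to quarks,
$\eta$ the quark asymmetry per entropy, and $x=m_{b'}/T$. After freeze-out at
$x_f\approx25$ the Boltzmann equation becomes~\cite{GSV}
\begin{equation}
\frac{d\ln r}{dx}=-\sqrt{\frac{\pi g_*}{45}}\,
\frac{M_{Pl}\,m_{b'}\eta\,\sigma v}{x^2}\,.
\end{equation}
The observed dark matter density fixes $m_{b'}\eta\approx0.44\,D$ eV. Integration
gives
\begin{equation}
r\lesssim\exp\left(-6.5\times10^8\,D\,\sigma v\ {\rm GeV}^2\right).
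\end{equation}
The exponent is about $-5$ in the last row of Table~\ref{res}, and its magnitude grows
as $1/m_{b'}^2$ for lighter quarks. This sets our upper limit on $k$. The limit is
conservative, since it omits Sommerfeld enhancement and annihilation at confinement.

Mirror muons annihilate to $\gamma'\gamma'$ with
$\sigma v\approx\pi\alpha^2/m_{\mu'}^2$. Their symmetric relic is below 3\% of the
dark matter at the largest $k$, and it scales as $k^2$.

\subsection{Constraints from self interaction}

Mirror baryons repel each other by $\gamma'$ exchange, with
$\sigma\lesssim4\pi\alpha^2m_{DM}^2/m_{\gamma'}^4$. This gives
$\sigma/m_{DM}\lesssim10^{-5}$ cm$^2$/g, and the mirror strong interaction adds no
more than a similar amount. The bullet cluster bound is about
1 cm$^2$/g~\cite{SDM}. No atoms form, because $m_{\gamma'}\gg\alpha m_{\mu'}$. The
dark matter is therefore collisionless.

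\section{Direct detection}

Higgs exchange gives the nucleon cross section
\begin{equation}
\sigma_h=\frac1\pi\left(\frac{\kappa f_Nm_p^2\,m_{DM}}{m_h^2m_{h'}^2}\right)^2
\lesssim3\times10^{-51}\ {\rm cm}^2,
\end{equation}
where $f_N\approx0.3$. This is far below present sensitivity. Kinetic mixing gives
the proton cross section
\begin{equation}
\sigma_p=\frac{16\pi\alpha^2\varepsilon^2m_p^2}{m_{\gamma'}^4}
\approx1.5\times10^{-25}\,\frac{\varepsilon^2}{k^4}\ {\rm cm}^2 .
\end{equation}
The LZ limit for heavy dark matter is about
$3\times10^{-47}(m_{DM}/{\rm TeV})$ cm$^2$ per nucleon~\cite{LZ}. We include
$(Z/A)^2=0.17$ for xenon and a factor of two for the mirror muons, and obtain
\begin{equation}
\varepsilon\lesssim2\times10^{-12}\,k^{5/2}.
\end{equation}
This is compatible with Eq.~(\ref{epsmin}) for $k\gtrsim400$, and so wherever kinetic
mixing is needed. At $k=10^3$ the allowed range is roughly
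$10^{-5}\lesssim\varepsilon\lesssim6\times10^{-5}$. Its upper part can be tested by
the next generation of xenon detectors.

\section{Conclusions}

We have shown that a slow transfer of lepton number from a common RH neutrino gives a
mirror baryon asymmetry inversely proportional to the mirror weak scale. For a baryon
of heavy mirror quarks, that scale then cancels from $\Omega_{DM}/\Omega_B$ up to
logarithms. When the lightest mirror quark is the bottom, the ratio is fixed by the
proton mass and the SM couplings. It lies between 4.7 and 6.4 for dark matter masses
from 0.9 to 70 TeV. This replaces the adjusted 5 GeV mass of Ref.~\cite{ACMZ} by a
calculation. Unlike the compensation found in Ref.~\cite{RS}, it leaves no
undetermined coefficient.

The calculation is at leading order, and it rests on the discrete choices listed in
Sec.~II\,C. The model explains neither the weak scale nor the absolute size of the
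baryon asymmetry. Most of the 20\% uncertainty comes from SM thermal physics, namely
the sphaleron rate and the neutrino absorption rate at running couplings. Once the
spectrum of $N$ is specified, both can be computed more precisely with existing
methods. The slow fall of the ratio with $k$ would then turn its measured value into
a determination of the dark matter mass.

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Evaluation of $R_T$ and $R_\gamma$}

We evaluate visible couplings at $M_Z$, where $v=248.4$ GeV, and mirror couplings at
$kM_Z$. By mirror symmetry the latter are the SM running couplings. The columns of
Table~\ref{inp} at $M_Z$ and $10^5$ GeV are from Ref.~\cite{HZ}. The others follow
from the $10^5$ GeV column by one-loop SM running.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\mu$ (GeV) & $M_Z$ & $3\times10^3$ & $10^4$ & $10^5$ & $10^6$\\
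\hline
$g^2$ & 0.424 & 0.401 & 0.394 & 0.380 & 0.367\\
$g_Y^2$ & 0.128 & 0.133 & 0.135 & 0.139 & 0.142\\
$\alpha_s$ & 0.1166 & 0.0790 & 0.0715 & 0.0604 & 0.0523\\
$y_t$ & 0.967 & 0.803 & 0.768 & 0.712 & 0.666\\
$100\,y_b$ & 1.632 & 1.282 & 1.210 & 1.097 & 1.007\\
$\lambda$ & 0.1395 & 0.0821 & 0.0694 & 0.0499 & 0.0350\\
\hline
$\xi$ & 1.25 & 1.16 & 1.13 & 1.07 & 1.01\\
$F$ & 2.05 & 2.14 & 2.19 & 2.33 & 2.54\\
$G$ & 6.32 & 5.48 & 5.30 & 5.01 & 4.79\\
$y^2(\mu)/y^2(M_Z)$ & 1 & 1.059 & 1.073 & 1.094 & 1.109\\
\hline
\end{tabular}
\caption{Running couplings and the quantities derived from them.}\label{inp}
\end{table}

The one-loop Higgs potential at high temperature is
\begin{equation}
V=\tfrac12(cT^2-\lambda v^2)\phi^2-ET\phi^3+\tfrac14\lambda\phi^4,
\end{equation}
with
\begin{equation}
c=\frac{3g^2+g_Y^2+4y_t^2+8\lambda}{16}\,,\qquad
E=\frac{2g^3+(g^2+g_Y^2)^{3/2}}{48\pi}\,.
\end{equation}
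Its minimum is at $\phi=\xi T$ when
\begin{equation}\label{F}
\frac vT=F\equiv\left[\xi^2+\frac{c-3E\xi}{\lambda}\right]^{1/2}.
\end{equation}
SM sphalerons decouple at $\xi\approx1.25$~\cite{DRT}. Their rate is suppressed by
$\exp(-4\pi B\xi/g)$, where $B$ is a slowly varying function of
$\lambda/g^2$~\cite{KM}, and $4\pi B/g\approx38$ in both sectors. At $T_s'$ the ratio
$H/T$ is larger by about $k$, so mirror sphalerons decouple at
\begin{equation}
\xi'\approx1.25-\frac{\ln k}{38}\,.
\end{equation}
This is well above $2E/\lambda\lesssim0.3$, the jump of $\phi/T$ at the transition.
Decoupling therefore occurs smoothly inside the broken phase, as in the SM, and
\begin{equation}
R_T=F'/F\,.
\end{equation}
In the SM, Eq.~(\ref{F}) gives $T_s=121$ GeV, which is 8\% below the lattice value.
Part of this error should cancel in the ratio, but we keep all of it as the
uncertainty of $R_T$.

The thermally averaged $2\leftrightarrow2$ absorption rate is proportional to $y^2G$,
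where~\cite{BeBo,Hern}
\begin{equation}
G=2.52\,y_t^2+(3g^2+g_Y^2)\left[3.17-\ln(3g^2+g_Y^2)\right].
\end{equation}
The coupling $y$ runs according to
\begin{equation}
16\pi^2\,\frac{d\ln y}{d\ln\mu}=3y_t^2-\frac94g^2-\frac34g_Y^2\,.
\end{equation}
We take the total rate to run like its $2\leftrightarrow2$ part, so that
\begin{equation}
R_\gamma=\frac{y^2(kM_Z)\,G(kM_Z)}{y^2(M_Z)\,G(M_Z)}\,.
\end{equation}
The resummed $1\leftrightarrow2$ processes supply somewhat less than half of the rate,
and their coefficient falls about twice as fast as $G$~\cite{Hern}. In addition, the
last 17\% of the visible integral lies in the broken phase, compared with a smaller
fraction of the mirror integral. We estimate these two effects together at 10\%.

\end{document}
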